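\documentclass[leqno, 12pt]{amsart}

\usepackage[top=90pt, bottom=70pt, left=70pt, right=60pt]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\pcom}{^{\wedge}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\otyp}{\Out_{\mathrm{typ}}}
\newcommand{\limone}{{\varprojlim}^{1}_{\mathcal{O}(\FF^c)}}

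\begin{document}

\title{Self equivalences of $p$-local compact groups via aspherical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gonz\'alez and Levi presents the group of homotopy classes of self equivalences of the classifying space of a $p$-local compact group as a split quotient of $\Out(G)$, for a discrete group $G$. We give a short proof. A Kan--Thurston construction on the linking system produces a group $G$ which realises the fusion system and has the right $p$-completed classifying space. The epimorphism is then $p$-completion, and it splits because the construction is functorial. An example shows that the Robinson amalgam, used in the original argument, does not satisfy all the conclusions of the theorem.
\end{abstract}

\maketitle

Broto, Levi and Oliver introduced $p$-local compact groups \cite{BLO3} as a common setting for the $p$-completed classifying spaces of finite groups, compact Lie groups and $p$-compact groups. No ambient group is part of the data, so it is natural to ask whether the self equivalences of such a space come from the automorphisms of a single group. This question is the subject of the main theorem of Gonz\'alez and Levi \cite{GL}. The purpose of this paper is to prove that theorem by a short and direct argument.

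Recall that a $p$-local compact group $\g=(S,\FF,\LL)$ consists of a discrete $p$-toral group, a saturated fusion system over it, and an associated centric linking system. Its classifying space $B\g=|\LL|\pcom$ receives a canonical map $\delta\colon BS\to B\g$. We write $\Out(B\g)$ for the group of self equivalences of $B\g$ up to homotopy. If $G$ is a group containing $S$, then $\Out(G,1_S)$ denotes the group of automorphisms of $G$ which fix $S$ pointwise, modulo conjugations by elements of $C_G(S)$.

\begin{Th}\label{main}
For every $p$-local compact group $\g=(S,\FF,\LL)$ there are a discrete group $G\geq S$, a map $\mu\colon BG\to B\g$ extending $\delta$, and a split epimorphism
\[\omega\colon\Out(G)\to\Out(B\g)\]
with the following properties.
\begin{enumerate}[\rm(i)]
\item Whenever $\omega[\Phi]=[\Psi]$, one has $\mu\circ B\Phi\simeq\Psi\circ\mu$.
\item There is a split short exact sequence
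\[1\to\mathrm{Ker}(\omega)\to\Out(G,1_S)\to\limone\,\ZZ/\ZZ_0\to 1.\]
For odd $p$ the last group is trivial, so that $\mathrm{Ker}(\omega)\cong\Out(G,1_S)$.
\item $S$ is a Sylow $p$-subgroup of $G$, $\FF_S(G)=\FF$, and $\mu$ induces a homotopy equivalence $BG\pcom\simeq B\g$.
\end{enumerate}
\end{Th}

This contains the main theorem of \cite{GL}. The principal addition is the equivalence in (iii), and it is what makes the proof short. It lets us define $\omega$ to be $p$-completion, after which (i) is automatic. Moreover, $BG$ is built functorially from $\LL$, and this gives the section with no further choices.

Groups realising a fusion system over a finite $p$-group were constructed by Robinson \cite{Robinson} and by Leary and Stancu \cite{LSt}. Libman and Seeliger \cite{LS} showed that their mod $p$ cohomology contains that of $B\g$ as a retract. The two differ in general \cite{GY}, and groups for which they agree are sought in \cite{Seeliger} under the name of minimal group models.

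The only earlier argument for the theorem known to us is that of \cite{GL}, which we cite in its arXiv version of July 2015. There $G$ is a Robinson amalgam. The map $\omega$ is obtained from a functor between a transporter category of $G$ and $\LL$, whose construction uses unstable Adams operations and approximation of $\g$ by $p$-local finite groups. The section is obtained by an inductive choice of conjugating elements. None of these steps is needed here. Our group is in general different from the amalgam, and a change of group cannot be avoided, because (i) can fail for the amalgam.

\begin{Prop}\label{PropB}
Let $\g$ be the $2$-local finite group of $\Sigma_4\times\Sigma_4$, and let $G_R$ be the Robinson amalgam attached to it in \cite{GL}. There is an automorphism $\Phi$ of $G_R$ such that $\mu\circ B\Phi\not\simeq\Psi\circ\mu$ for every map $\mu\colon BG_R\to B\g$ extending $\delta$ and every self map $\Psi$ of $B\g$.
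\end{Prop}

Our construction combines two known ideas. The first is to decompose $|\LL|$ over chains of subgroups. This is S{\l}omi\'nska's subdivision \cite{Slo}, applied to linking systems by Libman \cite{Libman} and in the compact case in \cite{BCGLS}. The second is to replace simplices by acyclic aspherical spaces, as in the proofs of the Kan--Thurston theorem \cite{KT} given by Baumslag, Dyer and Heller \cite{BDH} and by Maunder \cite{Maunder}. Making the replacement over one fixed simplex is Williams's device, familiar from hyperbolisation \cite{DJ}. Leary \cite{Leary} uses a functorial Kan--Thurston construction in a similar spirit, for groups acting on simplicial complexes.

Section 1 lists the facts about $p$-local compact groups that we quote. In Section 2 we construct $G$ and show that it realises $\FF$. Theorem \ref{main} is deduced in Section 3. Section 4 compares $G$ with the Robinson amalgam and proves Proposition \ref{PropB}; the rest of the paper does not depend on it.

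\section{Preliminaries on $p$-local compact groups}

Fix a $p$-local compact group $\g=(S,\FF,\LL)$. Full definitions can be found in \cite{BLO3, BLO6}.

A discrete $p$-toral group $R$ has a normal subgroup $T\cong(\Z/p^\infty)^r$ of finite $p$-power index, its \emph{maximal torus}, and is the union of an increasing sequence of finite subgroups. The \emph{order} of $R$ is the pair $(r,|R/T|)$. Orders are compared lexicographically, and a proper subgroup has strictly smaller order. We call $S$ a \emph{Sylow $p$-subgroup} of a group $G\geq S$ if every discrete $p$-toral subgroup of $G$ is conjugate into $S$. The fusion system over $S$ given by conjugation in $G$ is denoted $\FF_S(G)$.

\subsection{The linking system}\label{linking}
The objects of $\LL$ are the $\FF$-centric subgroups of $S$. There is a functor $\rho\colon\LL\to\FF$, surjective on morphism sets, and there are injections $\varepsilon\colon N_S(P,Q)\to\Mor_\LL(P,Q)$ compatible with composition. They satisfy
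\begin{equation}\label{axiomC}
\varphi\circ\varepsilon(x)=\varepsilon(\rho(\varphi)(x))\circ\varphi\qquad\text{for }\varphi\in\Mor_\LL(P,Q),\ x\in P.
\end{equation}
A morphism $\varphi$ is invertible if $\rho(\varphi)$ is. Every morphism of $\LL$ is both a monomorphism and an epimorphism \cite[Corollary 1.8]{JLL}.

Put $L_P=\Aut_\LL(P)$, and regard $N_S(P)$ as a subgroup of $L_P$ through $\varepsilon$. The group $L_P/P\cong\Out_\FF(P)$ is finite, and $P$ is \emph{radical} if this group has no nontrivial normal $p$-subgroup. Every object is isomorphic to a fully normalised one, and for such an object $N_S(P)/P$ is a Sylow $p$-subgroup of $L_P/P$.

Let $\CC\subseteq\LL$ be the full subcategory of radical objects. It contains $S$.

\begin{thm}\label{radical}\
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem 3.6]{BLO3}} Every morphism of $\FF$ is a composite of restrictions of $\FF$-automorphisms of objects of $\CC$.
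\item {\rm\cite[Theorem 1.1]{BCL}} The inclusion $|\CC|\subseteq|\LL|$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

The next statement is needed only when $S$ is infinite.

\begin{prop}[{\cite[Lemma 3.2, Proposition 3.3, Corollary 3.5]{BLO3}}]\label{bullet}
There is an operation $V\mapsto V^\bullet$ on the subgroups of $S$ such that:
\begin{enumerate}[\rm(a)]
\item $V\le V^\bullet$, and $V\le W$ implies $V^\bullet\le W^\bullet$;
\item the subgroups $V^\bullet$ form finitely many $S$-conjugacy classes, and $P^\bullet=P$ for $P\in\CC$;
\item $f(V^\bullet)=f(V)^\bullet$ for every $f\in\Hom_\FF(V^\bullet,S)$.
\end{enumerate}
\end{prop}

\subsection{Maps into the classifying space}
A self equivalence $\Psi$ of $\LL$ is \emph{isotypical} if each isomorphism $L_P\to L_{\Psi(P)}$ that it induces carries $P$ onto $\Psi(P)$. Let $\otyp(\LL)$ be the group of such equivalences up to natural isomorphism. On the centric orbit category $\mathcal{O}(\FF^c)$, let $\ZZ$ be the functor sending $P$ to $Z(P)$, and let $\ZZ_0(P)$ be the maximal torus of $Z(P)$.

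\begin{thm}\label{maps}\
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem 6.3(a)]{BLO3}} For $P\le S$, a homomorphism $f\colon P\to S$ lies in $\FF$ if and only if $\delta\circ Bf\simeq\delta|_{BP}$.
\item {\rm\cite[Theorem 7.1]{BLO3}} The rule $\Psi\mapsto|\Psi|\pcom$ gives an isomorphism $\otyp(\LL)\cong\Out(B\g)$.
\item {\rm\cite[Propositions 5.8 and 7.2]{BLO3}, \cite{LL}} The subgroup
\[\Out(B\g,\delta)=\{[\Psi]\in\Out(B\g)\mid\Psi\circ\delta\simeq\delta\}\]
is isomorphic to $\limone\,\ZZ/\ZZ_0$, and is trivial for odd $p$.
\end{enumerate}
\end{thm}

\section{An aspherical model for the linking system}

In this section we construct $BG$ by assembling $|\CC|$ from blocks in place of simplices. Aspherical spaces are understood to be connected, and \emph{acyclic} means having the mod $p$ homology of a point.

We begin with graphs of groups. A finite group acting on a tree fixes a point, whereas an infinite discrete $p$-toral group need not. The following notion will reduce the second case to the first. A \emph{marking} of a group assigns to each finite subgroup $U$ a subgroup $U^*$, in such a way that $(gUg^{-1})^*=gU^*g^{-1}$. A monomorphism $j$ between marked groups is \emph{marked} if $j(U^*)=j(U)^*$ for all finite $U$.

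\begin{lmm}\label{graph}
Let $Z$ be the total space of a connected graph of aspherical CW complexes whose edge maps are injective on $\pi_1$. Then $Z$ is aspherical, the vertex groups embed in $\pi_1(Z)$, and every finite subgroup of $\pi_1(Z)$ is conjugate into a vertex group. If the vertex groups, edge groups and edge maps are marked, then $\pi_1(Z)$ has a marking for which the embeddings of the vertex groups are marked.
\end{lmm}

\begin{proof}
All but the last assertion are standard \cite{SW, Serre}. Each stabiliser in the Bass--Serre tree is identified with a vertex or edge group up to an inner automorphism, and so inherits a marking. These markings are compatible with conjugation and with the inclusions of edge stabilisers in vertex stabilisers. The fixed set of a finite subgroup $U$ is a nonempty subtree, so all its vertices give the same subgroup $U^*$.
\end{proof}

The lemma also applies to spaces attached along subcomplexes, since such pushouts are homotopy equivalent to double mapping cylinders.

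Next we construct the blocks. Let $\Delta$ be the simplex with vertices $0,\ldots,n$. A \emph{face} is a nonempty set $I$ of vertices; it spans a simplex $\Delta_I$, and $\partial I$ is the subcomplex of its proper faces. The following is the argument of \cite{BDH, Maunder}, with $\Z[1/p]$ as the basic acyclic group.

\begin{lmm}\label{blocks}
There is a CW complex $X$, which is the union of subcomplexes $X_I$ indexed by the faces of $\Delta$, with $X_I\cap X_J=X_{I\cap J}$ {\rm(}where $X_\emptyset=\emptyset${\rm)}, such that:
\begin{enumerate}[\rm(a)]
\item $X_I=\Delta_I$ if $|I|\le2$;
\item every $X_I$ is acyclic and has torsion free fundamental group;
\item for every connected subcomplex $M\subseteq\Delta$, the space $X_M=\bigcup_{I\in M}X_I$ is aspherical, and $\pi_1(X_M)\to\pi_1(X)$ is injective.
\end{enumerate}
\end{lmm}

\begin{proof}
We construct $X_K$ for larger and larger subcomplexes $K$, together with a homomorphism $\theta$ from $\pi_1(X_K)$ to a torsion free acyclic group $A$. We require that, for each connected $M\subseteq K$, the space $X_M$ is aspherical and the composite $\pi_1(X_M)\to\pi_1(X_K)\to A$ is injective. To start, let $K$ be the $1$-skeleton and $X_K=K$. Its fundamental group is free, so it embeds in a free product $A$ of copies of $\Z[1/p]$.

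Now let $I$ be a minimal face outside $K$. Then $\partial I$ is a connected subcomplex of $K$, so we may regard $E=\pi_1(X_{\partial I})$ as a subgroup of $A$. Let $X_I$ be the mapping cylinder of a cellular map $X_{\partial I}\to BA$ inducing the inclusion, and attach it to $X_K$ along $X_{\partial I}$. Put
\[A'=A*_E(E\times\Z[1/p]).\]
This group is torsion free, and it is acyclic by the Mayer--Vietoris sequence. Choose a nontrivial $t\in\Z[1/p]$, and map $A*_EA$ to $A'$ by the identity on the first factor and by conjugation by $t$ on the second. Reduced words go to reduced words, so this map is injective. Extend $\theta$ to the composite
\[\pi_1(X_K\cup X_I)=\pi_1(X_K)*_EA\longrightarrow A*_EA\longrightarrow A'.\]
The new connected subcomplexes have the form $M\cup\{I\}$, with $M$ connected and $\partial I\subseteq M\subseteq K$. For these, $X_M\cup X_I$ is aspherical by Lemma \ref{graph}, and its fundamental group $\pi_1(X_M)*_EA$ embeds in $A*_EA$. This completes the induction.
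\end{proof}

By Proposition \ref{bullet}(b), only finitely many orders occur among the objects of $\CC$. Number them $0,\ldots,n$ increasingly, and call the number assigned to $P$ its \emph{height}. Morphisms do not decrease height, and those which preserve it are exactly the isomorphisms. Fix $X$ as in Lemma \ref{blocks} for this $n$.

\begin{defi}\label{model}
For a face $I=\{i_0<\cdots<i_k\}$, let $\CC_I$ be the groupoid of chains $P_0\to\cdots\to P_k$ in $\CC$ in which $P_r$ has height $i_r$. Its morphisms are the isomorphisms of diagrams. For $J\subseteq I$, omitting terms gives a functor $\CC_I\to\CC_J$, written $c\mapsto c|_J$. Define
\[Y=\Big(\coprod_I|\CC_I|\times X_I\Big)\Big/\!\sim,\qquad (c,x)\sim(c|_J,x)\quad\text{for }c\in|\CC_I|,\ x\in X_J,\ J\subseteq I.\]
\end{defi}

Write $Y_K$ for the part of $Y$ indexed by a subcomplex $K$. If $I$ is a minimal face outside $K$, then
\begin{equation}\label{pushout}
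Y_{K\cup\{I\}}=Y_K\cup_{|\CC_I|\times X_{\partial I}}\big(|\CC_I|\times X_I\big).
\end{equation}
For $P$ of height $i$ we have inclusions $BL_P\subseteq|\CC_{\{i\}}|\subseteq Y$.

\begin{prop}\label{natural}
There is a mod $p$ homology equivalence $\nu\colon Y\to|\CC|$ which restricts to the inclusion on each $BL_P$. Every height preserving functor $\Psi\colon\CC\to\CC$ induces a map $Y(\Psi)\colon Y\to Y$ with $\nu\circ Y(\Psi)=|\Psi|\circ\nu$. This assignment respects composition and identities, and takes naturally isomorphic functors to homotopic maps.
\end{prop}

\begin{proof}
Let $Y'$ be defined like $Y$, with $\Delta_I$ in place of $X_I$. Since simplices are contractible, there is a map $X\to\Delta$ carrying each $X_I$ into $\Delta_I$; fix one. The blocks are acyclic, so by Mayer--Vietoris and induction $X_K\to K$ is a mod $p$ homology equivalence for every subcomplex $K$. By \eqref{pushout}, the K\"unneth formula and the same induction, so is the induced map $Y\to Y'$.

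The barycentric subdivision of $\Delta_I$ is the nerve of the poset of faces of $I$. Thus $Y'$ is the homotopy colimit of $I\mapsto|\CC_I|$ over the faces, ordered by reverse inclusion. Thomason's theorem \cite[Theorem 1.2]{Thomason} gives a natural homotopy equivalence $Y'\to|\DD|$, where $\DD$ is the Grothendieck construction. The objects of $\DD$ are all the chains, and a morphism $s\to s'$ is an isomorphism from a subchain of $s$ to $s'$. Taking the first term of a chain defines a functor $\lambda\colon\DD\to\CC$.

Fix $P\in\CC$. As morphisms are epimorphisms, the undercategory $P\downarrow\CC$ is equivalent to a poset $\Pi$, which has a least element. An object of $P\downarrow\lambda$ is a chain of non-isomorphisms in $P\downarrow\CC$. Hence $P\downarrow\lambda$ is equivalent to the poset of nonempty chains in $\Pi$ under reverse inclusion. Its nerve is the barycentric subdivision of the cone $|\Pi|$, and so is contractible. By Quillen's Theorem A \cite{Quillen}, $|\lambda|$ is a homotopy equivalence. Let $\nu$ be the composite $Y\to Y'\to|\DD|\to|\CC|$.

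Applying $\Psi$ to chains gives functors $\CC_I\to\CC_I$ which commute with omitting terms. Together with the identity maps of the blocks they define $Y(\Psi)$, and each of the three factors of $\nu$ commutes with $\Psi$. In the same way, a natural isomorphism gives homotopies $|\CC_I|\times[0,1]\to|\CC_I|$ which commute with omitting terms, and these assemble to a homotopy on $Y$.
\end{proof}

For a chain $s=(P_0\to\cdots\to P_k)$, let $H_s\le\prod_rL_{P_r}$ be its automorphism group. Each projection $H_s\to L_{P_r}$ is injective, because morphisms of $\LL$ can be cancelled on either side. By \eqref{axiomC}, the image of $H_s$ in $L_{P_0}$ contains $P_0$. So we may regard $P_0$ as a normal subgroup of $H_s$, on which the projections are the homomorphisms $P_0\to P_r$ underlying the chain.

Let $e$ be a common multiple of the numbers $|L_P/P|$ for $P\in\CC$, and write $U^e=\langle u^e\mid u\in U\rangle$. If $U\le H_s$ is finite, then $U^e\le P_0$, and we set
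\[U^*=(U^e)^\bullet\le P_0^\bullet=P_0\le H_s.\]
Conjugations in $H_s$, the projections, and the isomorphisms induced by isomorphisms of chains all restrict on $P_0$ to morphisms of $\FF$. By Proposition \ref{bullet}(c), we have therefore marked every $H_s$, including the groups $L_P$, and all these maps are marked.

\begin{prop}\label{aspherical}
The space $Y$ is aspherical. Put $G=\pi_1(Y)$. The homomorphisms $j_P\colon L_P\to G$, defined up to conjugacy, are injective, and every finite subgroup of $G$ is conjugate into the image of one of them. There is a marking of $G$ for which all $j_P$ are marked.
\end{prop}

\begin{proof}
We prove these statements for $Y_K$, by induction over the subcomplexes $K$ containing the $1$-skeleton. For the $1$-skeleton itself, $Y_K$ is a graph of aspherical spaces. Its vertex groups are the $L_P$ and its edge groups are the $H_s$ for two-term chains $s$, one for each isomorphism class, and the edge maps are the projections. It is connected because every object maps to $S$. So Lemma \ref{graph} applies.

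Let $I$ be a minimal face outside $K$. By \eqref{pushout}, $Y_{K\cup\{I\}}$ is homotopy equivalent to a graph of aspherical spaces with a central vertex $Y_K$ and, for each isomorphism class of chains $s\in\CC_I$, an edge leading to a leaf. On fundamental groups the two ends of this edge are
\[\pi_1(Y_K)\xleftarrow{\ \alpha\ }H_s\times\pi_1(X_{\partial I})\xrightarrow{\ \beta\ }H_s\times\pi_1(X_I).\]
By Lemma \ref{blocks}(c), $\pi_1(X_{\partial I})$ embeds in $\pi_1(X)$, so $\beta$ is injective. Composing $\alpha$ with the projection $Y_K\to X$ to the second coordinate shows, for the same reason, that $\mathrm{Ker}(\alpha)\le H_s$. Up to conjugacy, $\alpha|_{H_s}$ is the composite $H_s\to L_{P_0}\to\pi_1(Y_K)$, which is a marked monomorphism by induction. Hence $\alpha$ is injective.

The second factors of both products are torsion free, so their finite subgroups lie in $H_s$. The marking of $H_s$ is therefore a marking of both products, and $\alpha$ and $\beta$ are marked. Lemma \ref{graph} completes the induction.
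\end{proof}

From now on we take $Y$ as our model for $BG$. We base it at the object $S$, and identify $S$ with its image under $j_S$. The composite
\[\mu\colon BG=Y\xrightarrow{\ \nu\ }|\CC|\subseteq|\LL|\longrightarrow B\g\]
restricts to $\delta$ on $BS$.

\begin{prop}\label{sylow}
$S$ is a Sylow $p$-subgroup of $G$, and $\FF_S(G)=\FF$.
\end{prop}

\begin{proof}
Each morphism $\varphi\colon P\to Q$ of $\CC$ determines a path in $Y$. It crosses the edge space of $\varphi$, or lies in a vertex space if $\varphi$ is invertible. Either way it yields $g\in G$ such that
\begin{equation}\label{edge}
j_Q(b)=g\,j_P(a)\,g^{-1}\qquad\text{whenever }a\in L_P,\ b\in L_Q,\ b\circ\varphi=\varphi\circ a.
\end{equation}
By \eqref{axiomC} and \eqref{edge}, for $P\in\CC$ every element of $\Hom_\FF(P,S)$ is $G$-conjugate to $j_P|_P$, and hence to the inclusion. Theorem \ref{radical}(a) gives $\FF\subseteq\FF_S(G)$. Conversely, if $f\colon P\to S$ is a conjugation in $G$, then $\delta\circ Bf\simeq\delta|_{BP}$ because $\delta$ factors through $BG$. So $f$ lies in $\FF$ by Theorem \ref{maps}(a).

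Let $R\le G$ be discrete $p$-toral with maximal torus $T$, and write it as the union of finite subgroups $U_1\le U_2\le\cdots$. For $l\le m$ we can compute $U_l^*$ and $U_m^*$ after conjugating $U_m$ into some $j_P(L_P)$. Proposition \ref{bullet} then shows that $U_l^e\le U_l^*\le U_m^*$, and that only finitely many orders occur among the groups $U_m^*$. Thus the sequence $U_m^*$ is eventually constant. Since $T$ is divisible, it lies in $\bigcup_mU_m^e$. So for large $m$ we have $T\le U_m^*$ and $R=TU_m$. A conjugate of $j_P(L_P)$ which contains $U_m$ also contains $U_m^*$, and therefore contains $R$.

By \eqref{edge} we may take $P$ to be fully normalised. Sylow's theorem in $L_P/P$ conjugates $R$ into $j_P(N_S(P))$, and \eqref{edge} for $\varphi=\varepsilon(1)\colon P\to S$ conjugates this group into $S$.
\end{proof}

\section{Automorphisms of the model and self equivalences of $B\g$}

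We can now prove the main theorem. As $Y$ is aspherical, we identify $\Out(G)$ with the group of free homotopy classes of self equivalences of $Y$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} (The homomorphism $\omega$) By Proposition \ref{natural} and Theorem \ref{radical}(b), the map $Y\to|\LL|$ is a mod $p$ homology equivalence. Its completion $h\colon BG\pcom\to B\g$ is therefore a homotopy equivalence \cite[Lemma I.5.5]{BK}. Together with Proposition \ref{sylow}, this proves (iii). Define a homomorphism $\omega$ by
\[\omega[\Phi]=[\,h\circ(B\Phi)\pcom\circ h^{-1}\,].\]
We have $\mu=h\circ\eta$, where $\eta\colon BG\to BG\pcom$ is the completion map. If $\omega[\Phi]=[\Psi]$, then naturality of $\eta$ gives
\[\mu\circ B\Phi=h\circ(B\Phi)\pcom\circ\eta\simeq\Psi\circ\mu.\]
This is (i).

\medskip
\noindent\textbf{Step 2.} (The section) An isotypical equivalence $\Psi$ of $\LL$ preserves the isomorphism types of $P$ and of $L_P/P$, so it restricts to a height preserving functor on $\CC$. By Proposition \ref{natural}, $\sigma[\Psi]=[Y(\Psi)]$ defines a homomorphism $\sigma\colon\otyp(\LL)\to\Out(G)$, and $\omega\sigma[\Psi]=[\,|\Psi|\pcom\,]$. By Theorem \ref{maps}(b), $\omega\sigma$ is an isomorphism. Hence $\omega$ is a split epimorphism.

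\medskip
\noindent\textbf{Step 3.} (The kernel) As in \cite[Proposition 3.10]{GL}, we reduce (ii) to Theorem \ref{maps}(c). An inner automorphism fixes $S$ pointwise exactly when it comes from $C_G(S)$, so $\Out(G,1_S)$ is a subgroup of $\Out(G)$. Since $S$ is a Sylow $p$-subgroup, each class in $\Out(G)$ has a representative $\Phi$ with $\Phi(S)\le S$. If $\omega[\Phi]=[\Psi]$, then (i) gives $\Psi\circ\delta\simeq\delta\circ B(\Phi|_S)$. By Theorem \ref{maps}(a),
\[[\Psi]\in\Out(B\g,\delta)\iff\Phi|_S\text{ lies in }\FF=\FF_S(G)\iff[\Phi]\in\Out(G,1_S).\]
Thus $\omega$ restricts to a split epimorphism $\Out(G,1_S)\to\Out(B\g,\delta)$ with the same kernel. Part (ii) now follows from Theorem \ref{maps}(c).
\end{proof}

\section{The Robinson amalgam and an example}

Take a family of fully normalised objects of $\CC$ which meets every isomorphism class. The amalgam of \cite{LS, GL} for this family is formed by gluing each $L_P$ to $L_S$ along the automorphism group of the chain $\varepsilon(1)\colon P\to S$. If the family has one member in each class, these chains form a maximal tree in the graph of groups with which the proof of Proposition \ref{aspherical} begins. The amalgam is then a subgroup of $G$, and in small cases it is all of $G$. For instance, $SO(3)$ at the prime $2$ gives $G=D_{2^\infty}*_{D_8}\Sigma_4$.

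In general the amalgam has automorphisms which are incompatible with $\mu$, as we now show.

\begin{proof}[Proof of Proposition \ref{PropB}]
Let $V\le D\le\Sigma_4$ be the normal four-group and a Sylow $2$-subgroup. Put $\Gamma=\Sigma_4\times\Sigma_4$ and $S=D\times D$. The subgroup $V\times V$ is normal and self-centralising in $\Gamma$, so every centric radical subgroup $P$ contains it and has $L_P=N_\Gamma(P)$. Of the five subgroups between $V\times V$ and $S$, the radical ones are $S$, $V\times D$, $D\times V$ and $V\times V$. They are pairwise non-conjugate in $\Gamma$, and all are normal in $L_S=S$. Hence
\[G_R=(\Sigma_4\times D)*_S(D\times\Sigma_4)*_S\Gamma.\]

Identify $V$ with $V\times1$, and let $z\in V$ generate $Z(D)\times1$. As $z$ is central in $S$, there is an automorphism $\Phi$ of $G_R$ which is conjugation by $z$ on the first factor and the identity on the other two. It fixes $S$ pointwise. Take $x\in\Sigma_4\times1$ of order $3$, let $x_1$ and $x_3$ be its copies in the first and third factors, and put $k=x_1x_3^{-1}$. Then $k$ centralises $V\times V$, and
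\[\Phi(k)=vk,\qquad\text{where }v=zxz^{-1}x^{-1}\in V\setminus\{1\}.\]
Define $f\colon V\times\Z\to G_R$ by $f(y,m)=yk^m$. Then $\Phi\circ f=f\circ\tau$, where $\tau(y,m)=(yv^m,m)$.

Suppose that $\mu$ extends $\delta$ and that $\mu\circ B\Phi\simeq\Psi\circ\mu$. Restricting to $BS$ gives $\Psi\circ\delta\simeq\delta$. In mod $2$ cohomology, $\delta^*$ is the injective restriction map $H^*(B\g)\cong H^*(\Gamma)\to H^*(S)$ \cite[Proposition 1.1]{BLO1}. So $\Psi^*$ is the identity, and $\tau^*$ fixes the image of $f^*\mu^*$ pointwise.

Write $H^*(V\times\Z)=\F_2[a,b,t]/(t^2)$, where $t$ generates $H^1(\Z)$ and $a,b$ is a basis of $H^1(V)$ with $a(v)=1$ and $b(v)=0$. Then $\tau^*$ sends $a$ to $a+t$ and fixes $b$ and $t$. Let $w\in H^2(\Gamma)$ be the class of the central extension $GL_2(3)\to\Sigma_4$, pulled back along the first projection. Over $V$ this extension is the quaternion group, whose class is $a^2+ab+b^2$. Therefore
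\[u=f^*\mu^*(w)=a^2+ab+b^2+\ell t\qquad\text{for some }\ell\in H^1(V).\]
But then $\tau^*(u)=u+bt\neq u$, a contradiction.
\end{proof}

The example locates the difficulty in the earlier argument. The proof of \cite[Proposition 3.3]{GL} asserts that automorphisms of the amalgam which preserve $S$ also permute certain complements $K(P)$ to $Z(P)$ in the centralisers $C_{G_R}(P)$. For $P=V\times V$, such a complement contains exactly one element of the coset $Pk$. Since $\Phi$ multiplies that element by $v$, it preserves no complement.

\end{document}
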